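\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\G}{\Gamma}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cdga}{\ensuremath{\mathsf{cdga}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
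\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Rank two jump loci by linear algebra]
{Rank two jump loci of solvmanifolds and Lie algebras by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55N25. Secondary 17B56, 20J06, 22E40.}
\keywords{Representation variety, characteristic variety, resonance variety,
analytic germ, polycyclic group, Lie algebra.}

\begin{abstract}
Papadima and Paunescu proved a general theorem on germs of resonance varieties,
and used it to determine the rank two, depth one jump loci of solvmanifolds and
of finite-dimensional Lie algebras near the origin. We give short,
self-contained proofs of the general theorem and of both applications. They use
no rational homotopy theory, deformation theory or Levi decomposition. For
solvmanifolds, the isomorphism of germs is the exponential map.
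\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{sec:intro}

Jump loci record how twisted cohomology depends on the coefficients. Let $M$ be
a connected CW-complex of finite type with fundamental group $\G$, and let
$\iota\colon\GG\to\GL(V)$ be a rational representation of a complex linear
algebraic group. The depth one \emph{characteristic varieties} of $M$ are
\[
\VV^i_1(M,\iota)=\{\rho\in\Hom(\G,\GG)\mid H^i(M,{}_{\iota\rho}V)\ne0\}.
\]

They have an infinitesimal counterpart. Let $A=(A^\bullet,d)$ be a connected,
finite-dimensional commutative differential graded algebra (\cdga), and let
$\theta\colon\g\to\gl(V)$ be a representation of a finite-dimensional Lie
algebra. The solutions $\omega\in A^1\otimes\g$ of
$d\omega+\frac12[\omega,\omega]=0$ form the variety $\F(A,\g)$ of \emph{flat
connections}. A flat connection $\omega=\sum\eta_k\otimes g_k$ gives a
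differential $d_\omega=d\otimes\id+\sum\eta_k\otimes\theta(g_k)$ on $A\otimes V$,
where $\eta_k$ acts by left multiplication. The depth one \emph{resonance
varieties} are
\[
\RR^i_1(A,\theta)=\{\omega\in\F(A,\g)\mid H^i(A\otimes V,d_\omega)\ne0\}.
\]
In the rank one case, $\theta=\id_\C$, we write $\RR^i_1(A)$. This is a subset
of $H^1(A)$, the space of closed elements of $A^1$.

We work over $\C$, and $0<\dim V<\infty$ throughout. As in \cite{DP,MPPS},
varieties and analytic germs are reduced. A subscript $(x)$ denotes the germ at
$x$. For $Y=A$ or $Y=M$, following \cite{MPPS}, put
\begin{align*}
\F^1(Y,\g)&=\{\eta\otimes g\mid \eta\in H^1(Y),\ g\in\g\},\\
\Pi(Y,\theta)&=\{\eta\otimes g\mid \eta\in H^1(Y),\ g\in\g,\ \det\theta(g)=0\}.
\end{align*}
These are the affine cones over $\PP(H^1(Y))\times\PP(\g)$ and
$\PP(H^1(Y))\times\{\det\circ\,\theta=0\}$ in the Segre embedding. Both equal
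$\{0\}$ when $H^1(Y)=0$. Note that $\F^1(A,\g)\subseteq\F(A,\g)$.

The purpose of this note is to give simpler proofs of the three main theorems
of Papadima and Paunescu \cite{PP}. The first is their general result.

\begin{theorem}
\label{thm:general}
Fix $i\ge0$. Suppose that $\RR^i_1(A)_{(0)}\subseteq\{0\}$ and
$\F(A,\g)_{(0)}=\F^1(A,\g)_{(0)}$. Then
\[
\RR^i_1(A,\theta)_{(0)}=
\begin{cases}
\emptyset&\text{if $H^i(A)=0$,}\\
\Pi(A,\theta)_{(0)}&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The first hypothesis holds for every $i$ if $0$ is isolated in
$\bigcup_i\RR^i_1(A)$, as is assumed in \cite[Theorem 1.1]{PP}. The case
distinction is omitted in that statement, but is implicit in the version proved
there, \cite[Corollary 2.5]{PP}. It is necessary: if $H^i(A)=0$, the origin lies
in $\Pi(A,\theta)$ and not in $\RR^i_1(A,\theta)$.

The proof in \cite{PP} rests on an eigenvalue criterion of M\u acinic, Papadima,
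Popescu and Suciu \cite[Theorem 1.2]{MPPS}, followed by the construction of an
invariant polynomial. In Section \ref{sec:general} we prove the criterion from
one short exact sequence, and replace the polynomial by a bound on eigenvalues.
This argument applies to local systems as well as to \cdga's, so we can treat
solvmanifolds without passing to a model.

A \emph{solvmanifold} is a quotient $S/\G$ of a $1$-connected solvable real Lie
group by a discrete cocompact subgroup. We identify $H^1(M)\otimes\g$ with the
space of homomorphisms from $\G$ to the additive group of $\g$.

\begin{theorem}
\label{thm:solv}
Let $M=S/\G$ be a solvmanifold. Let $\GG$ be semisimple of rank one, and let
$\theta\colon\sltwo\to\gl(V)$ be the tangent map of $\iota\colon\GG\to\GL(V)$.
Then $\omega\mapsto\exp\circ\,\omega$ induces an isomorphism of analytic germs
$\F^1(M,\sltwo)_{(0)}\simeq\Hom(\G,\GG)_{(1)}$, under which
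\[
\VV^i_1(M,\iota)_{(1)}\simeq
\begin{cases}
\emptyset&\text{if $H^i(M)=0$,}\\
\Pi(M,\theta)_{(0)}&\text{otherwise.}
\end{cases}
\]
\end{theorem}

This is \cite[Theorem 1.2]{PP}, with the isomorphism made explicit. The
nilpotent case is in \cite{MPPS}. The proof in \cite{PP} uses Kasuya's finite
model of a solvmanifold \cite{K1,K3}, the comparison theorem of Dimca and
Papadima \cite[Theorem B]{DP}, and a result on completed Alexander invariants
from \cite{DPS}. In Section \ref{sec:solv} we use only that $M$ is aspherical
and $\G$ is polycyclic. The main step is to show that, for a representation
near $1$, the logarithms of the images of the generators lie on one line.

Finally, let $\CC^\bullet\h$ denote the Chevalley--Eilenberg \cdga\ of a Lie
algebra $\h$, with cohomology $H^\bullet(\h)$.

\begin{theorem}
\label{thm:lie}
Let $\h$ be a finite-dimensional Lie algebra, and let
$\theta\colon\sltwo\to\gl(V)$ be a representation. Then
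$\F(\CC^\bullet\h,\sltwo)_{(0)}=\F^1(\CC^\bullet\h,\sltwo)_{(0)}$, and
\[
\RR^i_1(\CC^\bullet\h,\theta)_{(0)}=
\begin{cases}
\emptyset&\text{if $H^i(\h)=0$,}\\
\Pi(\CC^\bullet\h,\theta)_{(0)}&\text{otherwise.}
\end{cases}
\]
\end{theorem}

This is \cite[Theorem 1.3]{PP}, including the case $H^1(\h)=0$, in which both
cones are $\{0\}$. It is proved there by passing from metabelian to solvable to
arbitrary Lie algebras, with the help of theorems of Levi, Ado,
Nijenhuis--Richardson \cite{NR} and Millionschikov \cite{M}. In Section
\ref{sec:lie} we obtain it from Cartan's homotopy formula and one inequality.

Apart from the polycyclicity of $\G$, we use only standard linear algebra,
homological algebra and properties of the exponential map. The following is the
only fact needed about $\sltwo$:
\begin{equation}
\label{eq:cent}
\text{if $X,Z\in\sltwo$, $X\ne0$ and $[Z,X]=0$, then $Z\in\C X$.}
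\end{equation}
It holds because the commutant of a non-scalar $2\times2$ matrix $X$ is spanned
by $\id$ and $X$.

\section{From rank one to higher rank}
\label{sec:general}

Let $Y$ be either $A$ or $M$. Given $\eta\in H^1(Y)$ and an endomorphism $T$ of
a finite-dimensional vector space $U$, we define $H^i(Y;\eta\otimes T)$ as
follows.
\begin{itemize}
\item For $Y=A$, it is $H^i(A\otimes U,\ d\otimes\id+\eta\otimes T)$.
\item For $Y=M$, it is $H^i(M,U)$, where $\gamma\in\G$ acts on $U$ by
$\exp(\eta(\gamma)T)$.
\end{itemize}
When $U=\C$ and $T=\lambda$, this space depends only on $\lambda\eta$, and we
write it as $H^i(Y;\lambda\eta)$. In particular, $H^i(Y;0)=H^i(Y)$.

For $Y=A$, the next lemma is the criterion of \cite[Theorem 1.2]{MPPS}. We prove
both cases together, using a standard self-extension of a Jordan block.

\begin{lemma}
\label{lem:eigen}
We have $H^i(Y;\eta\otimes T)\ne0$ if and only if $H^i(Y;\lambda\eta)\ne0$ for
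some eigenvalue $\lambda$ of $T$.
\end{lemma}

\begin{proof}
Fix $\eta$ and $i$. Regard $U$ as a $\C[t]$-module with $t$ acting by $T$, and
call this module \emph{null} if $H^i(Y;\eta\otimes T)=0$. A direct summand of a
null module is null. By the long exact cohomology sequence, so is an extension
of two null modules.

The composition factors of $U$ are the modules $\C[t]/(t-\lambda)$, where
$\lambda$ runs over the eigenvalues of $T$. If they are all null, then $U$ is
null.

Conversely, let $U$ be null and let $\lambda$ be an eigenvalue. Put
$s=t-\lambda$ and $J_m=\C[t]/(s^m)$. By the Jordan normal form, $J_m$ is a direct
summand of $U$ for some $m\ge1$, so it is null. Consider
\[
0\longrightarrow J_m\xrightarrow{\ a\,\mapsto\,(a,\ s^{m-1}a)\ }
J_1\oplus J_{2m-1}
\xrightarrow{\ (b,c)\,\mapsto\, s^{m-1}b-c\ }J_m\longrightarrow0 .
\]
The first map is injective, the second is surjective, their composite is zero,
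and the dimensions add up. So the sequence is exact. Hence the middle term is
null, and so is its summand $J_1=\C[t]/(t-\lambda)$.
\end{proof}

\begin{prop}
\label{prop:small}
Suppose that $H^i(Y;\xi)=0$ for all sufficiently small non-zero $\xi\in H^1(Y)$.
Then, for all sufficiently small $\omega=\eta\otimes g\in\F^1(Y,\g)$,
\[
H^i(Y;\eta\otimes\theta(g))\ne0\iff H^i(Y)\ne0\ \text{ and }\
\omega\in\Pi(Y,\theta).
\]
\end{prop}

\begin{proof}
For $\omega=0$, both sides say that $H^i(Y)\ne0$. Let $\omega\ne0$. Then $g$ is
determined by $\omega$ up to a non-zero scalar, so $\omega\in\Pi(Y,\theta)$
exactly when $0$ is an eigenvalue of $\theta(g)$.

Choose Hermitian norms on $H^1(Y)$, $\g$ and $V$. Every eigenvalue $\lambda$ of
$\theta(g)$ satisfies
\[
\norm{\lambda\eta}\le\norm{\theta}\,\norm{g}\,\norm{\eta}
=\norm{\theta}\,\norm{\omega}.
\]
So, for small $\omega$, the hypothesis gives $H^i(Y;\lambda\eta)=0$ for every
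non-zero eigenvalue. The eigenvalue $0$, if it occurs, gives $H^i(Y;0)=H^i(Y)$.
Now apply Lemma \ref{lem:eigen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The first hypothesis is that of Proposition \ref{prop:small} for $Y=A$. By the
second, every small flat connection has the form
$\omega=\eta\otimes g\in\F^1(A,\g)$, and then
$H^i(A\otimes V,d_\omega)=H^i(A;\eta\otimes\theta(g))$.
\end{proof}

\section{Solvmanifolds}
\label{sec:solv}

A group $\G$ is \emph{polycyclic} if it has generators $x_1,\dots,x_n$ such that
each $x_j$ normalizes the subgroup $\langle x_1,\dots,x_{j-1}\rangle$. Subgroups
of polycyclic groups are polycyclic. A discrete cocompact subgroup of a
$1$-connected solvable Lie group $S$ is polycyclic \cite[Proposition 3.7]{R}.
Since $S$ is contractible, a solvmanifold is therefore a $K(\G,1)$ with $\G$
polycyclic. In this section $M$ is any such space, and the generators $x_j$ are
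fixed.

We begin with rank one. The following statement is due to Kasuya \cite{K2} for
lattices, and is covered by \cite[Theorem 3.5]{PP} in general. The use of the
derived subgroup follows \cite[Lemma 3.2]{PP}, and goes back to Dwyer and Fried
\cite{DF}.

\begin{lemma}
\label{lem:groupfinite}
There are only finitely many characters $\chi\colon\G\to\C^\times$ with
$H^\bullet(\G,\C_\chi)\ne0$.
\end{lemma}

\begin{proof}
We use the Hochschild--Serre spectral sequence \cite[VII.6]{B}: for a normal
subgroup $N$ of a group $K$ and a $K$-module $U$, it has
$E_2^{pq}=H^p(K/N,H^q(N,U))$ and converges to $H^{p+q}(K,U)$.

A cyclic group has finite-dimensional total cohomology with coefficients in any
finite-dimensional complex representation. By induction and the spectral
sequence, so does a polycyclic group. In particular $W=H^\bullet(\G',\C)$ is
finite-dimensional, where $\G'$ is the derived subgroup.

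For $N=\G'$ and $U=\C_\chi$, we get
$E_2=\Ext^\bullet_{\C[\G_{\ab}]}(\C,W\otimes\C_\chi)$. The ring $\C[\G_{\ab}]$
is commutative, and $x_j-1$ annihilates $\C$, so it annihilates $E_2$. If
$\chi(x_j)^{-1}$ is not an eigenvalue of $x_j$ on $W$, then $x_j-1$ is also
invertible on $W\otimes\C_\chi$, and hence on $E_2$. This forces $E_2=0$. Thus
$H^\bullet(\G,\C_\chi)\ne0$ leaves finitely many possibilities for each
$\chi(x_j)$.
\end{proof}

Now let $\GG$ be as in Theorem \ref{thm:solv}. An element
$\omega\in\F^1(M,\sltwo)$ is a homomorphism from $\G$ into a line of $\sltwo$,
so $\exp\circ\,\omega$ is a homomorphism from $\G$ to $\GG$. The next proof
excludes non-abelian representations by an eigenvalue argument. A similar
obstruction appears in \cite[Lemma 4.3]{PP}, for metabelian Lie algebras.

\begin{prop}
\label{prop:exp}
The map $\omega\mapsto\exp\circ\,\omega$ induces an isomorphism
$\F^1(M,\sltwo)_{(0)}\simeq\Hom(\G,\GG)_{(1)}$.
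\end{prop}

\begin{proof}
Evaluation on the generators embeds $\F^1(M,\sltwo)$ in $(\sltwo)^n$ and
$\Hom(\G,\GG)$ in $\GG^n$. Our map is the restriction of the coordinatewise
exponential, which is biholomorphic near $0$. As the germs are reduced, it
suffices to show the following: for $\rho$ near $1$, the small vectors
$X_j=\log\rho(x_j)$ lie on one line through $0$, and $x_j\mapsto X_j$ extends to
a homomorphism from $\G$ to that line.

If $X_1,\dots,X_k$ lie on a line through $0$, and $w$ is a word in
$x_1,\dots,x_k$ with exponent sums $a_1,\dots,a_k$, then
\begin{equation}
\label{eq:word}
\rho(w)=\exp(a_1X_1+\dots+a_kX_k).
\end{equation}
We will apply this to finitely many words, chosen independently of $\rho$. For
$\rho$ near $1$, all the arguments of $\exp$ below therefore lie in a ball on
which $\exp$ is injective.

For each $l<j$, fix a word in $x_1,\dots,x_{j-1}$ representing
$x_jx_lx_j^{-1}$. Let $B_j$ be the square integer matrix whose $l$-th row lists
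the exponent sums of this word. The eigenvalues of $\Ad\rho(x_j)$ tend to $1$ as
$\rho\to1$, while $B_j$ is fixed. So we may assume that $\Ad\rho(x_j)$ and $B_j$
have no common eigenvalue other than $1$.

We show by induction on $j$ that $X_1,\dots,X_j$ lie on a line through $0$. This
is clear if $X_l=0$ for all $l<j$. Otherwise, write $X_l=c_lX$ for $l<j$, with
$X\ne0$ and $c=(c_l)\ne0$. Apply \eqref{eq:word} to the words representing
$x_jx_lx_j^{-1}$, and take logarithms:
\[
c_l\,\Ad\rho(x_j)\,X=(B_jc)_l\,X\qquad\text{for all }l<j.
\]
Choosing $l$ with $c_l\ne0$, we find $\Ad\rho(x_j)\,X=\mu X$ for a scalar $\mu$.
The same equations then give $B_jc=\mu c$. Hence $\mu=1$, that is,
$\Ad\rho(x_j)-\id$ annihilates $X$. Since $\ad X_j=\log\Ad\rho(x_j)$ is a power
series in this operator with no constant term, $[X_j,X]=0$. By \eqref{eq:cent},
$X_j\in\C X$, which completes the induction.

Finally, the exponent sum vectors of the words representing $1\in\G$ form a
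subgroup $R\subseteq\Z^n$, with $\Z^n/R=\G_{\ab}$. Fix finitely many such words
whose vectors generate $R$. For each of these vectors $(a_j)$, equation
\eqref{eq:word} gives $\exp(\sum a_jX_j)=1$, and so $\sum a_jX_j=0$. Therefore
$x_j\mapsto X_j$ extends to a homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:solv}]
The isomorphism is Proposition \ref{prop:exp}. If $\rho=\exp\circ\,\omega$ with
$\omega=\eta\otimes g$, then $\iota\rho(\gamma)=\exp(\eta(\gamma)\theta(g))$, so
\[
H^i(M,{}_{\iota\rho}V)=H^i(M;\eta\otimes\theta(g)).
\]
For small non-zero $\xi\in H^1(M)$, the character $e^\xi$ is non-trivial and
close to $1$, so $H^i(M;\xi)=0$ by Lemma \ref{lem:groupfinite}. Proposition
\ref{prop:small}, with $Y=M$, now gives the result.
\end{proof}

\begin{remark}
Theorem \ref{thm:solv} holds for $M=K(\G,1)$ whenever $\G$ has a polycyclic
subgroup $\G_0$ of finite index. Lemma \ref{lem:groupfinite} carries over,
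because finite groups also have finite-dimensional total cohomology over $\C$.
In Proposition \ref{prop:exp}, run the induction for $\G_0$, and then add coset
representatives to the generators. Each new generator $x$ has a power
$x^m\in\G_0$ with $m\ge1$. By \eqref{eq:word}, $m\log\rho(x)$ is a linear
combination of the logarithms of the old generators. If these are not all zero,
$\log\rho(x)$ lies on their line; if they are, $\log\rho(x)=0$. The rest is
unchanged.
\end{remark}

\section{Lie algebras}
\label{sec:lie}

Let $\h$ be a finite-dimensional Lie algebra. Recall that
$\CC^\bullet\h=\bigwedge^\bullet\h^*$, with $d\xi(x,y)=-\xi([x,y])$ for
$\xi\in\h^*$. For $\varphi\in\h^*\otimes\g=\Hom(\h,\g)$, the flatness equation
reads $\varphi([x,y])=[\varphi x,\varphi y]$. Thus $\F(\CC^\bullet\h,\g)$ is the
set of Lie homomorphisms $\h\to\g$, and $\F^1(\CC^\bullet\h,\g)$ consists of
those whose image has dimension at most one.

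We check the two hypotheses of Theorem \ref{thm:general}. The first follows from
the next lemma, which is \cite[Proposition 4.2]{PP}; the solvable case is due to
Millionschikov \cite{M}. The proof is the classical use of Cartan's homotopy
formula.

\begin{lemma}
\label{lem:liefinite}
The set $\bigcup_i\RR^i_1(\CC^\bullet\h)$ is finite.
\end{lemma}

\begin{proof}
For $x\in\h$, let $i_x$ be contraction with $x$, and put $L_x=d\,i_x+i_xd$. For
$\eta\in H^1(\h)$ we have $d_\eta=d+\eta\wedge$, so
\[
d_\eta\, i_x+i_x\,d_\eta=L_x+\eta(x)\id .
\]
The right side is therefore a null-homotopic endomorphism of the complex
$(\bigwedge^\bullet\h^*,d_\eta)$. If it is invertible, the complex is acyclic.
Hence, if $\eta\in\bigcup_i\RR^i_1(\CC^\bullet\h)$, then $-\eta(x)$ is an
eigenvalue of $L_x$. Letting $x$ run over a basis of $\h$ leaves finitely many
possibilities for $\eta$.
\end{proof}

The second hypothesis comes from the commutator estimate familiar from the
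Zassenhaus lemma \cite[Chapter VIII]{R}.

\begin{lemma}
\label{lem:nilp}
Let $\g$ be a finite-dimensional Lie algebra. Every Lie homomorphism
$\varphi\colon\h\to\g$ sufficiently close to $0$ has nilpotent image.
\end{lemma}

\begin{proof}
The lower central series of $\h$ stabilizes at an ideal $\n$ with $\n=[\h,\n]$
and $\h/\n$ nilpotent. Write each vector of a basis of $\n$ as a finite sum of
brackets $[x,y]$ with $x\in\h$ and $y\in\n$. Applying $\varphi$ to these
expressions, we obtain, in operator norms,
\[
\norm{\varphi|_\n}\le C\,\norm{\varphi}\,\norm{\varphi|_\n},
\]
with $C$ independent of $\varphi$. If $C\norm{\varphi}<1$, then
$\varphi|_\n=0$, so $\varphi$ factors through $\h/\n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie}]
A non-zero nilpotent subalgebra of $\sltwo$ has a non-zero central element, so
it is a line by \eqref{eq:cent}. Lemma \ref{lem:nilp} therefore gives
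$\F(\CC^\bullet\h,\sltwo)_{(0)}=\F^1(\CC^\bullet\h,\sltwo)_{(0)}$. Lemma
\ref{lem:liefinite} gives $\RR^i_1(\CC^\bullet\h)_{(0)}\subseteq\{0\}$ for all
$i$. Apply Theorem \ref{thm:general}.
\end{proof}

\end{document}
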